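\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tA}{\widetilde{A}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\te}{\tilde{e}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\title{Lifting endomorphisms of Weyl algebras modulo $p^2$\\ without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$. Lauritzen and Thomsen showed that an endomorphism $\varphi$ of the Weyl algebra $A_n(k)$ lifts to $A_n(W_2(k))$ exactly when it preserves the Poisson bracket on the center. We give a short, self-contained proof that uses no cohomology. The Poisson condition defines a bimodule over $A_n(W_2(k))$, and the lift is a single matrix coefficient of this bimodule. We also shorten the proof of their degree bound, by which such a lift exists whenever $\deg(\varphi)<p$.
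\end{abstract}

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$. The Weyl algebra $A_n(k)$ has generators $z_1,\dots,z_{2n}$ and relations
$$
[z_i,z_j]=\omega_{i,j},\qquad\text{where}\quad
\omega=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
$$
Its center is the polynomial ring $Z=k[x_1,\dots,x_{2n}]$ on the elements $x_i=z_i^p$, and we equip $Z$ with the Poisson bracket for which
$$
\{x_i,x_j\}=-\omega_{i,j}.
$$
A $k$-algebra endomorphism $\varphi$ of $A_n(k)$ restricts to an endomorphism $\varphi_Z$ of $Z$. Belov-Kanel and Kontsevich \cite{BK05,BK07} noticed that $\varphi_Z$ preserves the bracket if $\varphi$ lifts modulo $p^2$, and that it need not do so in general. Lauritzen and Thomsen \cite[Thm.~2.7]{LT1} proved the converse. Thus $\varphi$ lifts to the Weyl algebra over the ring $W_2(k)$ of Witt vectors of length two if and only if $\varphi_Z$ is a Poisson morphism.

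We know of two proofs, and both show that an obstruction class vanishes. In \cite{LT1} the class lies in the second de Rham cohomology of a polynomial ring. It is computed from Cartier's description of that group together with formulas for commutators of $p$-th powers. In \cite{LT2}, which treats more general Azumaya algebras, the class lies in Hochschild cohomology. There, separability and a comparison of projective resolutions show that restriction to the center is injective on cohomology, and formal smoothness disposes of the restricted cocycle.

In this paper we write the lift down directly (see Thm.~\ref{main}). Let $\tA=A_n(W_2(k))$, and let $H\subseteq\tA$ be the subalgebra generated by the $z_i^p$. The Poisson condition says precisely that arbitrary lifts of the $\varphi(x_i)$ satisfy the defining relations of $H$. It therefore gives a homomorphism $H\to\tA$, and with it a bimodule $\tA\otimes_H\tA$. For a suitable element $\te$ and linear form $\tmu$ of this bimodule, the lift is
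$$
\Phi(a)=\tmu(a\te).
$$
Multiplicativity of $\Phi$ is a two-line calculation. The proof works uniformly for all $p$ and $n$, and all it assumes about $A_n(k)$ is the monomial basis and the description of the center.

The idea of using separability to pass from the center to the whole algebra is already present in \cite[Lemma~4.1]{LT2}. The calculation with $\Phi$ is an explicit form of a principle known in modular representation theory: a direct summand of a module that lifts modulo $p^2$ also lifts. See \cite[Lemma~2.2]{KM}, and \cite{KL} for its use with induced modules. Our contribution is to apply this principle to the bimodule induced from $H$, which removes the need for an obstruction theory.

Section~\ref{degree}, which is not needed for the lifting theorem, concerns the degree bound of \cite[Thm.~3.10]{LT1}, a sharpening of \cite[Cor.~3.3]{Ts05}. There we keep Tsuchimoto's method but reach his differential equation by a shorter route.

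\section{Notation}

Write $A=A_n(k)$. The ordered monomials ${\bf z}^\alpha=z_1^{\alpha_1}\cdots z_{2n}^{\alpha_{2n}}$ form a $k$-basis of $A$. Those with $\alpha$ in
$$
I=\{0,1,\dots,p-1\}^{2n}
$$
form a basis of $A$ over $Z$. We put $|\alpha|=\sum_i\alpha_i$ and $\alpha!=\prod_i\alpha_i!$, and note that $\alpha!\ne0$ in $k$ for $\alpha\in I$. The degree of a nonzero element of $A$ is the largest $|\alpha|$ occurring in it.

Let $\ad(a)=[a,\,\cdot\,]$. By the defining relations,
\begin{equation}\label{deriv}
\ad(z_{n+l})=\frac{\partial}{\partial z_l},\qquad
\ad(z_l)=-\frac{\partial}{\partial z_{n+l}}\qquad(1\le l\le n)
\end{equation}
on ordered monomials. We fix a $k$-algebra endomorphism $\varphi$ of $A$ and set $u_i=\varphi(z_i)$ and $\deg(\varphi)=\max_i\deg(u_i)$. The next fact is due to Tsuchimoto \cite{Ts03}.

\begin{lemma}\label{center}
We have $\varphi(Z)\subseteq Z$.
\end{lemma}

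\begin{proof}
Formula \eqref{deriv} also holds with $u$ in place of $z$. Given a nontrivial relation $\sum_{\alpha\in I}c_\alpha{\bf u}^\alpha=0$ over $Z$, choose $c_\alpha\neq0$ with $|\alpha|$ maximal and differentiate $\alpha$ times. This gives $\alpha!\,c_\alpha=0$, a contradiction. By counting dimensions, the ${\bf u}^\alpha$ with $\alpha\in I$ are therefore a basis of $A\otimes_Z\operatorname{Frac}(Z)$. The elements of $\varphi(Z)$ commute with this basis, so they are central.
\end{proof}

\subsection{The Weyl algebra over $W_2(k)$}

The ring $W=W_2(k)$ has characteristic $p^2$ and satisfies $W/pW=k$. In a free $W$-module, the kernel of multiplication by $p$ equals its image, and a family that reduces to a basis modulo $p$ is itself a basis.

The algebra $\tA=A_n(W)$ is defined by the same relations as $A$, with $\omega$ read as an integer matrix. It is free over $W$ on the ordered monomials, and $\tA/p\tA=A$. We write $a\mapsto\bar a$ for reduction modulo $p$, and we keep the symbols $z_i$ and $x_i=z_i^p$ in $\tA$. For $a\in A$, the product of $p$ with a lift of $a$ is independent of the lift, and we denote it by $pa$. The map $a\mapsto pa$ is a bijection $A\to p\tA$. A \emph{lift} of $\varphi$ is a $W$-algebra endomorphism of $\tA$ that reduces to $\varphi$.

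The following description of the bracket is taken from \cite{BK05,BK07}.

\begin{lemma}\label{bracket}
If $\tilde f,\tilde g\in\tA$ are lifts of $f,g\in Z$, then $[\tilde f,\tilde g]=p\{f,g\}$.
\end{lemma}

\begin{proof}
We have $[\tilde f,\tilde g]=pB(f,g)$ for a unique $B(f,g)\in A$. It does not depend on the lifts, because $\tilde f$ and $\tilde g$ commute with $p\tA$. The map $B$ is alternating and is a $k$-derivation in each argument, so it is enough to check that $B(x_i,x_j)=-\omega_{i,j}$. This is clear unless $|i-j|=n$. In that case Leibniz' rule and Wilson's theorem give
$$
[z_{n+l}^p,z_l^p]=\sum_{s=1}^p s!\binom ps^2z_l^{p-s}z_{n+l}^{p-s}=p!=-p
$$
in $\tA$, as required.
\end{proof}

\section{Lifting endomorphisms}\label{lifting}

\subsection{A noncommutative lift of the center}

Let $H$ be the $W$-subalgebra of $\tA$ generated by $x_1,\dots,x_{2n}$. Reduction modulo $p$ maps $H$ onto $Z$.

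\begin{lemma}\label{H}
The $W$-algebra $H$ is presented by the generators $x_i$ and the relations
$$
[x_i,x_j]=-p\,\omega_{i,j}.
$$
Moreover, the ${\bf z}^\alpha$ with $\alpha\in I$ form a basis of $\tA$ as a right $H$-module.
\end{lemma}

\begin{proof}
The relations hold by Lemma~\ref{bracket}, and any $W$-algebra with such generators and relations is spanned by the ordered monomials ${\bf x}^\beta$. The products ${\bf z}^\alpha{\bf x}^\beta$, for $\alpha\in I$ and $\beta\in\mathbb Z_{\geq0}^{2n}$, reduce to the monomial basis of $A$. Hence they form a $W$-basis of $\tA$. Both claims follow.
\end{proof}

\subsection{A separability element}

Consider the $A$-bimodule $P=A\otimes_ZA$, where $Z$ acts on the second factor through $\varphi$. Thus $af\otimes b=a\otimes\varphi(f)b$ for $f\in Z$. The map
$$
\mu\colon P\to A,\qquad\mu(a\otimes b)=\varphi(a)b,
$$
satisfies $\mu(a\xi b)=\varphi(a)\mu(\xi)b$ for $a,b\in A$ and $\xi\in P$. The next lemma expresses the well-known separability of $A$ over $Z$ (see \cite{Re}). We prove it directly.

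\begin{lemma}\label{e}
There is an element $e\in P$ such that $\mu(e)=1$ and $ae=e\varphi(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Define operators on $P$ by $D_i\xi=z_i\xi-\xi u_i$. They commute, since $[D_i,D_j]=\omega_{i,j}-\omega_{i,j}$. Since $\varphi(x_i)$ is central, we also have $D_i^p\xi=x_i\xi-\xi\varphi(x_i)=0$. Put
$$
e=D_1^{p-1}\cdots D_{2n}^{p-1}(t\otimes1),\qquad t=z_1^{p-1}\cdots z_{2n}^{p-1}.
$$
Then $D_ie=0$ for all $i$. So $ae=e\varphi(a)$ holds for the generators $a=z_i$, and hence for all $a$. Finally $\mu(D_i\xi)=[u_i,\mu(\xi)]$, and \eqref{deriv} gives
$$
\mu(e)=\varphi\bigl(\ad(z_1)^{p-1}\cdots\ad(z_{2n})^{p-1}(t)\bigr)
=(-1)^{n(p-1)}\bigl((p-1)!\bigr)^{2n}=1
$$
in $A$.
\end{proof}

\subsection{Lifts and the Poisson bracket}

\begin{theorem}[{\cite[Thm.~2.7]{LT1}}]\label{main}
A $k$-algebra endomorphism $\varphi$ of $A_n(k)$ lifts to a $W_2(k)$-algebra endomorphism of $A_n(W_2(k))$ if and only if $\varphi_Z$ is a Poisson morphism.
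\end{theorem}

\begin{proof}
If $\Phi$ is a lift of $\varphi$ and $f,g\in Z$, then Lemma~\ref{bracket} gives
$$
p\{\varphi(f),\varphi(g)\}=[\Phi(\tilde f),\Phi(\tilde g)]=\Phi(p\{f,g\})=p\,\varphi(\{f,g\}).
$$
Thus $\varphi_Z$ is a Poisson morphism.

Conversely, suppose that $\varphi_Z$ is a Poisson morphism, and let $w_i\in\tA$ be any lift of $\varphi(x_i)$. Then $[w_i,w_j]=p\{\varphi(x_i),\varphi(x_j)\}=-p\,\omega_{i,j}$. By Lemma~\ref{H}, the rule $x_i\mapsto w_i$ defines a $W$-algebra homomorphism $H\to\tA$. Let $H$ act on the second factor through this homomorphism, and form the $\tA$-bimodule
$$
N=\tA\otimes_H\tA.
$$
Then $N/pN=P$, and $N$ is free as a right $\tA$-module by Lemma~\ref{H}. We may therefore lift $\mu$ to a map of right $\tA$-modules $\tmu\colon N\to\tA$. Choose also a lift $\te\in N$ of the element $e$ from Lemma~\ref{e}. As $\tmu(\te)\in1+p\tA$, we can replace $\te$ by $\te\,\tmu(\te)^{-1}$ and assume that $\tmu(\te)=1$. Define
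$$
\Phi(a)=\tmu(a\te),\qquad a\in\tA.
$$
This map is $W$-linear and sends $1$ to $1$. It reduces to $\varphi$, because $\mu(\bar ae)=\varphi(\bar a)$.

It remains to see that $\Phi$ is multiplicative. Let $a,b\in\tA$. Since $\bar be=e\varphi(\bar b)$, there is a $\xi\in N$ with
$$
b\te-\te\,\Phi(b)=p\xi.
$$
Applying $\tmu$ shows that $p\,\tmu(\xi)=\Phi(b)-\Phi(b)=0$. Since $\tmu(a\xi)\equiv\Phi(a)\tmu(\xi)$ modulo $p$, and $p^2=0$, we obtain
$$
\Phi(ab)-\Phi(a)\Phi(b)=\tmu\bigl(a(b\te-\te\,\Phi(b))\bigr)
=p\,\tmu(a\xi)=\Phi(a)\cdot p\,\tmu(\xi)=0.
$$
Hence $\Phi$ is a lift of $\varphi$.
\end{proof}

\begin{remark}
In \cite[Thm.~2.7]{LT1} the equivalence is deduced from the identity
$$
J\omega^{-1}J^T=\omega^{-1}+C,\qquad J=\bigl(\partial\varphi(x_i)/\partial x_j\bigr).
$$
Here $C$ has entries $c_{ij}=\ad(u_i)^{p-1}\ad(u_j)^{p-1}(u_{ij})$, where $[\tilde u_i,\tilde u_j]=\omega_{i,j}+pu_{ij}$ for lifts $\tilde u_i$ of the $u_i$. Our proof does not use this identity, but for completeness we recall its derivation. One has $[a^p,b]=\sum_{s=0}^{p-1}a^s[a,b]a^{p-1-s}$ in any ring, and $\sum_{s=0}^{p-1}a^sca^{p-1-s}=\ad(a)^{p-1}(c)$ in characteristic $p$. Using these formulas twice gives
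$$
[\tilde u_i^p,\tilde u_j^p]
=p\,\ad(u_j)^{p-1}\bigl(\omega_{i,j}u_i^{p-1}+\ad(u_i)^{p-1}(u_{ij})\bigr)
=p(-\omega_{i,j}+c_{ij}).
$$
By Lemma~\ref{bracket}, the left side is $p\{\varphi(x_i),\varphi(x_j)\}=p\,(J\omega^{-1}J^T)_{i,j}$. As $\omega^{-1}=-\omega$, the identity follows.
\end{remark}

\section{Tsuchimoto's equation and the degree bound}\label{degree}

The arguments in \cite{Ts05} and \cite[\S3]{LT1} trivialize $A$ as a matrix algebra, express $\varphi$ through a conjugation, and compare $p$-curvatures. We replace the first two steps by a rank one submodule of an extension of scalars of $A$. Such passages to rank one connections are familiar from the study of $p$-supports, as in \cite{Bi}.

We use a standard case of Jacobson's formula \cite[Ch.~V, \S7]{Ja}. If $R$ is a commutative subalgebra of an $\mathbb F_p$-algebra, and $\delta$ is an element of the larger algebra with $[\delta,R]\subseteq R$, then
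\begin{equation}\label{jac}
(\delta+c)^p=\delta^p+c^p+\ad(\delta)^{p-1}(c)\qquad\text{for }c\in R.
\end{equation}

\subsection{A rank one submodule}

Let $S=k[y_1,\dots,y_{2n}]$ be the extension of $Z$ with $y_i^p=x_i$. Since $k$ is perfect, there are unique $F_i\in S$ with $F_i^p=\varphi(x_i)=u_i^p$. They satisfy $\deg(F_i)\le\deg(u_i)$, because $u_i^p$ has degree at most $p\deg(u_i)$ in $A$.

The $S$-module $V=A\otimes_ZS$ is free of rank $p^{2n}$. Write $\lambda(a)$ and $\rho(a)$ for left and right multiplication by $a\in A$ on $V$. Define operators $a_r,b_r$ and polynomials $f_r,g_r$, for $1\le r\le2n$, by
\begin{align*}
(a_l,\,b_l,\,f_l,\,g_l)&=(\lambda(u_l),\,\lambda(u_{n+l}),\,F_l,\,F_{n+l}),\\
(a_{n+l},\,b_{n+l},\,f_{n+l},\,g_{n+l})&=(\rho(z_{n+l}),\,\rho(z_l),\,y_{n+l},\,y_l),
\end{align*}
where $1\le l\le n$. Then
$$
[a_r,a_s]=[b_r,b_s]=0,\qquad[b_r,a_s]=\delta_{r,s},\qquad a_r^p=f_r^p,\qquad b_r^p=g_r^p.
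$$

\begin{lemma}\label{line}
The $S$-module $L=\bigcap_r\ker(a_r-f_r)\subseteq V$ is free of rank one.
\end{lemma}

\begin{proof}
The operators $a_r-f_r$ commute and are nilpotent, so $L\ne0$. Suppose that $\sum_{\alpha\in I}{\bf b}^\alpha v_\alpha=0$, with the $v_\alpha\in L$ not all zero. Choose $v_\alpha\neq0$ with $|\alpha|$ maximal. Applying $\prod_r(f_r-a_r)^{\alpha_r}$ gives $\alpha!\,v_\alpha=0$, a contradiction. Thus $V$ contains a direct sum of $p^{2n}$ copies of $L$, and $L$ has rank one. Dividing a nonzero element of $L$ by the greatest common divisor of its coordinates in $V$ produces a generator, since $S$ is factorial.
\end{proof}

\subsection{The degree bound}

\begin{theorem}[{\cite[Thm.~3.10]{LT1}}]\label{bound}
Suppose that $\deg(u_l)+\deg(u_{n+l})<2p$ for $1\le l\le n$, as is the case when $\deg(\varphi)<p$. Then $\varphi_Z$ is a Poisson morphism, and so $\varphi$ lifts to $A_n(W_2(k))$.
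\end{theorem}

\begin{proof}
The derivation $\partial_i=\partial/\partial y_i$ of $S$ is $Z$-linear. It therefore acts on $V$, where it commutes with all $a_r$ and $b_r$. Put
$$
\nabla_i=\partial_i+\sum_r(\partial_if_r)\,b_r,\qquad
\theta_i=\sum_r(\partial_if_r)\,g_r\in S.
$$
The $\nabla_i$ commute with one another and with every $a_r-f_r$, so they preserve $L$. After identifying $L$ with $S$ by Lemma~\ref{line}, they take the form $\partial_i+\eta_i$ with $\eta_i\in S$. Their commutativity means that the $1$-form $\sum_i\eta_i\,dy_i$ is closed.

Apply \eqref{jac} on $V$, with $R=S[b_1,\dots,b_{2n}]$. As $\partial_i^p=0$, it gives $\nabla_i^p=\theta_i^p$. Applied on $L$, the same formula gives $\nabla_i^p=\eta_i^p+\partial_i^{p-1}\eta_i$. Hence $\gamma_i=\theta_i-\eta_i$ satisfies Tsuchimoto's equation
$$
\gamma_i^p+\partial_i^{p-1}\gamma_i=\partial_i^{p-1}\theta_i.
$$
By hypothesis $\deg(\theta_i)\le2p-2$, so the right side has degree less than $p$. If $\gamma_i$ were nonconstant, the left side would have degree $p\deg(\gamma_i)\ge p$. So every $\gamma_i$ is constant, and $\sum_i\theta_i\,dy_i=\sum_rg_r\,df_r$ is closed. In other words,
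$$
\sum_{l=1}^ndF_l\wedge dF_{n+l}=\sum_{l=1}^ndy_l\wedge dy_{n+l}.
$$
Thus the matrix $(\partial_jF_i)$ is symplectic. Raising its entries to the $p$-th power gives the Jacobian matrix $J$ of $\varphi_Z$, so $J^T\omega J=\omega$. Inverting, we get $J\omega^{-1}J^T=\omega^{-1}$, that is, $\{\varphi(x_i),\varphi(x_j)\}=-\omega_{i,j}$. Hence $\varphi_Z$ is a Poisson morphism, and Theorem~\ref{main} provides the lift.
\end{proof}

\section{Concluding remarks}

Perfectness of $k$ plays no role in the proof of Theorem~\ref{main}. The argument applies unchanged to any field $k$ of characteristic $p$ and any commutative ring $W$ of characteristic $p^2$ with $W/pW=k$. It is also constructive: the element $e$ is given by a formula, and the only choices are the lifts of $\varphi(x_i)$, $\mu$ and $e$.

The proof does rely on the presentation of $H$, so we make no claim to the full generality of \cite[Thm.~4.6]{LT2}. For the consequences of Theorem~\ref{bound} concerning injectivity, flatness and birational endomorphisms, see \cite[\S4]{LT1}.

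\end{document}
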